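# One duality, used twice: a short proof of the Benson–Greenlees theorem for cyclic Sylow subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benson and Greenlees determined the $A_\infty$ structures on $H^*(BG;k)$ and $H_*(\Omega BG^\wedge_p;k)$ for a finite group $G$ with cyclic Sylow $p$-subgroups. We obtain both by applying one elementary lemma twice. The lemma is proved by writing down two maps and pairing off monomials. The argument uses no homotopy transfer, Massey products or Eilenberg–Moore spectral sequence, and it has no exceptional case.

## 1. Introduction

Let $k$ be a field of characteristic $p$. Let $G$ be a finite group with cyclic Sylow $p$-subgroup $P=\langle g\rangle$ of order $\ell=p^n$ and inertial index $q=|N_G(P):C_G(P)|$. As in [BG1], assume $q>1$.

The $p'$-subgroup $N_G(P)/C_G(P)$ of $(\mathbb Z/\ell)^\times$ embeds in $\mathbb F_p^\times$. So it is cyclic, $q$ divides $p-1$, and $p$ is odd. Put
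$$h=\ell-(\ell-1)/q,\qquad \epsilon(r)=(-1)^{r(r-1)/2}.$$
Then $h\ge3$, except that $h=q=2$ when $\ell=3$. Coefficients are in $k$, degrees are homological, and $\beta_n$ is the $n$th Bockstein.

**Theorem** (Benson–Greenlees [BG1]). *Up to quasi-isomorphism, the $A_\infty$ structures arising from $C^*(BG)$ and $C_*(\Omega BG^\wedge_p)$ are as follows.*

1. *$H^*(BG)=k[x]\otimes\Lambda(t)$, with $|x|=-2q$, $|t|=-2q+1$, $\beta_nt=x$, and*
$$m_\ell(x^{j_1}t,\dots,x^{j_\ell}t)=\epsilon(\ell)\,x^{h+j_1+\dots+j_\ell}.$$
2. *If $\ell\ne3$, then $H_*(\Omega BG^\wedge_p)=k[\tau]\otimes\Lambda(\xi)$, with $|\tau|=2q-2$, $|\xi|=2q-1$, and*
$$m_h(\tau^{j_1}\xi,\dots,\tau^{j_h}\xi)=\epsilon(h)\,\tau^{\ell+j_1+\dots+j_h}.$$
3. *If $\ell=3$, then $H_*(\Omega BG^\wedge_p)=k[\tau,\xi]/(\xi^2+\tau^3)$, with $|\tau|=2$ and $|\xi|=3$.*

*In each case, all other values of the $m_i$ with $i>2$ on monomials are zero.*

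### Previous work

The proof in [BG1] has the following stages.

- It applies Kadeishvili's theorem and classifies the possible bigraded $A_\infty$ structures on $k[x]\otimes\Lambda(t)$.
- It identifies the structure in (1) using Kraines's theorem on Massey powers [Kr] and a theorem comparing Massey products with the $m_i$.
- It computes the loop space homology by a trigraded Eilenberg–Moore spectral sequence, and excludes formality by Koszul duality.
- It treats $\ell=3$ by a separate computation with squeezed resolutions.

I know of no other proof of the whole theorem. The sequel [BG2] constructs small dg models, but relies on [BG1] to connect them with $G$. Direct computations are known for the cohomology of truncated polynomial algebras (Madsen [M]) and of the symmetric group $\Sigma_p$ (Schmid [Sc]).

### What is new

We consider $A_\infty$-algebras $E_{a,b}$ in which $m_a(t,\dots,t)=\epsilon(a)x^b$. We give a direct proof, uniform in $a,b\ge1$, that Koszul duality exchanges $a$ and $b$. Allowing $a=1$ puts the group algebra $kP$ into the family, and the theorem becomes the chain
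$$kP\simeq E_{1,\ell}\ \xrightarrow{\ \text{dual}\ }\ E_{\ell,1}\ \xrightarrow{\ \text{invariants}\ }\ E_{\ell,h}\ \xrightarrow{\ \text{dual}\ }\ E_{h,\ell}.$$
The last three terms model $C^*(BP)$, $C^*(BG)$ and $C_*(\Omega BG_p^\wedge)$. This replaces all four stages above, and produces the rings, the higher operations and their signs together.

The novelty is in the proof. For $a,b\ge2$ the duality is recorded in [BG2, §4] as a consequence of [BG1], and a case with $b=1$ occurs in the study of $\mathbb{CP}^m$ in [BB]. The grading on $kP$ comes from [BG1]. The algebra $Q$ below is an untruncated version of the model in [BG2, §3], which encodes Kraines's defining systems. Our pairing of monomials extends the contraction in [BG2, §2] to the whole dual bar construction.

## 2. Conventions and standard facts

We use the sign convention of [BG1] and [Ke], namely $\sum(-1)^{r+st}m_{r+1+t}(1^{\otimes r}\otimes m_s\otimes1^{\otimes t})=0$. It is convenient to put
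$$\mu_r(v_1,\dots,v_r)=(-1)^{\sum_i(r-i)|v_i|}\,m_r(v_1,\dots,v_r).$$
Thus $\mu_1=d$ and $\mu_2(v,w)=(-1)^{|v|}vw$. When all inputs are odd, $\mu_r=\epsilon(r)m_r$.

Give a tensor $[v_1|\cdots|v_r]$ the degree $\sum(|v_i|+1)$, and set
$$\partial[v_1|\cdots|v_r]=\sum_{0\le i<j\le r}(-1)^{|v_1|+\dots+|v_i|+i}\,[v_1|\cdots|v_i|\mu_{j-i}(v_{i+1},\dots,v_j)|v_{j+1}|\cdots|v_r].$$
Regard $\mu=(\mu_r)$ as a single map on tensors. The $A_\infty$ identities then say $\mu\partial=0$. An $A_\infty$-morphism to a dg algebra is a family $f=(f_r)$, with $f_r$ of degree $r-1$, such that
$$f\partial[v_1|\cdots|v_r]=d f_r(v_1,\dots,v_r)+\sum_{0<i<r}\mu_2\big(f_i(v_1,\dots,v_i),f_{r-i}(v_{i+1},\dots,v_r)\big).\tag{2.1}$$

Algebras and morphisms are augmented and strictly unital. Strict unitality means that $1$ is a unit for $m_2$, that $f_1(1)=1$, and that all other $m_r$ and $f_r$ vanish when an input is $1$. Under these conditions, $\mu\partial=0$ and (2.1) hold automatically on tensors containing a $1$, because the nonzero terms cancel in pairs. We write $\simeq$ for a zigzag of quasi-isomorphisms.

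Let $\bar A$ be the augmentation ideal of $A$. The *bar construction* is $\mathrm{Bar}\,A=(\bigoplus_{r\geq0}\bar A^{\otimes r},\partial)$. The *Koszul dual* $A^!$ is its graded dual, a dg algebra with
$$d\phi=-\phi\partial,\qquad(\phi\psi)[v_1|\cdots|v_r]=\sum_{i=0}^r\phi[v_1|\cdots|v_i]\,\psi[v_{i+1}|\cdots|v_r].$$
(Inserting Koszul signs gives an isomorphic dg algebra: multiply degree $-r$ by $\epsilon(r)$.) With these conventions, $(kP)^!$ is exactly the normalized cochain algebra $C^*(BP)$.

If $A$ has an additional grading, called *weight*, we dualize weight by weight, and give a dual basis vector the weight of the original. This does not change $A^!$ when $\mathrm{Bar}\,A$ is finite-dimensional in each degree.

We use four general facts, which also underlie [BG1].

**(A)** A quasi-isomorphism $A\to A'$ induces a quasi-isomorphism $A'^!\to A^!$. To see this, filter the bar constructions by length and apply the Künneth theorem.

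**(B)** If $X$ is simply connected and each $H_i(X)$ is finite-dimensional, then $C_*(\Omega X)\simeq C^*(X)^!$. This is Adams's cobar theorem [Ad, FHT]. That theorem gives $C_*(\Omega X)\simeq\mathrm{Cobar}\,C$ for the $1$-reduced singular chain coalgebra $C$. The natural map $\mathrm{Cobar}\,C\to(C^\vee)^!$ is a quasi-isomorphism by the same length filtration, which here is finite in each degree.

**(C)** Since $P$ is abelian, restriction is an isomorphism $H^*(BG)\to H^*(BP)^{N_G(P)}$ [Sw].

**(D)** The map $BG\to BG^\wedge_p$ is a mod $p$ homology equivalence, and $\pi_1(BG_p^\wedge)$ is the largest $p$-quotient of $G$ [AKO, §III.1].

## 3. The duality

Let $a,b\ge1$. Let $x$ have even degree and $t$ odd degree, with $a|t|+a-2=b|x|$. Give $x$ weight $a$ and $t$ weight $b$. Define
$$E_{a,b}(x,t)=k[x]\oplus k[x]\,t,$$
with the strictly unital, $k[x]$-multilinear operations determined by
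$$\mu_a(t,\dots,t)=x^b,\qquad \mu_r(t,\dots,t)=0\quad(r\ne a).$$
These preserve weight, and the augmentation ideal is the part of positive weight.

By multilinearity and unitality, the identity $\mu\partial=0$ need only be checked on $[t|\cdots|t]$. The only case with nonzero terms has length $a+1$, and it reads $\mu_2(x^b,t)+\mu_2(t,x^b)=0$, which is true.

Since $m_a=\epsilon(a)\mu_a$ on odd inputs, part (1) of the theorem describes $E_{\ell,h}(x,t)$. Parts (2) and (3) both describe $E_{h,\ell}(\tau,\xi)$, because for $h=2$ the defining operation reads $\xi^2=-\tau^\ell$.

**Lemma.** *Put $|\tau|=-|t|-1$ and $|\xi|=-|x|-1$. There are a dg algebra $Q$ and weight-preserving quasi-isomorphisms*
$$E_{a,b}(x,t)^!\ \xrightarrow{\ \pi\ }\ Q\ \xleftarrow{\ f\ }\ E_{b,a}(\tau,\xi).$$

**Proof.** *The dual.* Let $F=E_{a,b}(x,t)^!$. For $j\ge0$, let $\tau_j$ be the functional dual to $[x^jt]$. For $i\ge1$, let $\xi_i$ be minus the functional dual to $[x^i]$. Then $F$ is the free algebra on the even elements $\tau_j$ and the odd elements $\xi_i$.

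Using a central bookkeeping variable $z$, put $T=\sum_{j\ge0}\tau_jz^j$ and $\Xi=\sum_{i\ge1}\xi_iz^i$. The nonzero operations on the augmentation ideal of $E_{a,b}$ are
$$\mu_2(x^i,x^j)=x^{i+j},\qquad \mu_a(x^{j_1}t,\dots,x^{j_a}t)=x^{b+j_1+\dots+j_a},$$
$$\mu_2(x^i,x^jt)=x^{i+j}t=-\mu_2(x^jt,x^i).$$
Transposing these two lines gives
$$d\Xi=\Xi^2+z^bT^a,\qquad dT=\Xi T-T\Xi.\tag{3.1}$$

*The map $\pi$.* Let $Q=k[\tau]\langle\xi_1,\xi_2,\dots\rangle$, with $\tau$ central, and give it the derivation
$$d\Xi=\Xi^2+z^b\tau^a,\qquad d\tau=0.\tag{3.2}$$
Define a surjection $\pi\colon F\to Q$ by $\Xi\mapsto\Xi$ and $T\mapsto\tau$. Thus $\tau_0\mapsto\tau$, and $\tau_j\mapsto0$ for $j>0$. By (3.1) and (3.2), $\pi$ commutes with $d$. In particular $d^2=0$ on $Q$.

*The map $f$.* Let $f$ be strictly unital and $k[\tau]$-multilinear, with
$$f_r(\xi,\dots,\xi)=\xi_r.$$
This has degree $r-1$ and preserves weight. Again we need only check (2.1) on $[\xi|\cdots|\xi]$. In length $r$ it reads
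$$\delta_{r,b}\,\tau^a=d\xi_r-\sum_{0<i<r}\xi_i\xi_{r-i},$$
which is the coefficient of $z^r$ in (3.2). So $f$ is an $A_\infty$-morphism.

*Both maps are quasi-isomorphisms.* Let $D$ be $F$ or $Q$, and write $\tau$ also for $\tau_0\in F$. Let $S\subset D$ be the span of the monomials $\tau^j$ and $\tau^j\xi_1$ for $j\geq0$. This is a subcomplex, since $d\tau=0$ and $d\xi_1=\delta_{1,b}\tau^a$. The map $\pi$ identifies the two copies of $S$, and $f_1$ is an isomorphism onto $S\subset Q$. So it suffices to show that $D/S$ is acyclic.

Call the $\xi_i$ *letters*. If $D=F$, call the $\tau_j$ letters too. For a letter $c$, let $c^+$ be the letter with index one higher, and call such letters *raised*. Every letter other than $\xi_1$ and $\tau_0$ is raised.

The monomials outside $S$ form a basis of $D/S$. Splitting off the largest initial power of $\tau$ shows that they fall into disjoint pairs
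$$M=\tau^j\,c^+\,w,\qquad M'=\tau^j\,\xi_1c\,w,$$
where $j\ge0$, $c$ is a letter, and $w$ is a possibly empty word in the letters.

By (3.1) and (3.2), $dc^+$ equals $\xi_1c$ plus terms beginning with $\tau$ or with a raised letter. Since $dM=\tau^j(dc^+)w\pm\tau^jc^+\,dw$, it follows that
$$dM-M'\in\operatorname{span}\{\text{unprimed monomials, and monomials beginning with }\tau^{j+1}\}.$$
Each weight contains only finitely many monomials. List the unprimed ones first, and then the primed ones by decreasing $j$. In this order, replacing each $M'$ by $dM$ is a unitriangular change of basis. So $D/S$ has a basis consisting of pairs $M,\,dM$, and is therefore acyclic. ∎

## 4. Proof of the theorem

Both dg algebras in the theorem arise from their versions over $\mathbb F_p$ by extension of scalars, so we may take $k=\mathbb F_p$.

**Step 1: cochains on $BP$.** Choose $s\in N_G(P)$ of order prime to $p$ whose image generates $N_G(P)/C_G(P)$. Write $sgs^{-1}=g^\gamma$, so that $\gamma$ has order $q$ in $\mathbb F_p^\times$.

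Let $J$ be the augmentation ideal of $kP$. Conjugation by $s$ acts on $J/J^2$ as multiplication by $\gamma$. By Maschke's theorem there is $U\in J$ with
$$U\equiv1-g\pmod{J^2},\qquad sUs^{-1}=\gamma U.$$
Then $kP=k[U]/(U^\ell)$. Give $U$ weight $1$.

With $|U|=0$ and $|e|=1$, the algebra $E_{1,\ell}(U,e)$ is the Koszul complex $k[U]\otimes\Lambda(e)$ with $de=U^\ell$. Its projection onto $kP$ is a weight-preserving quasi-isomorphism. By (A) and the Lemma,
$$C^*(BP)=(kP)^!\simeq E_{1,\ell}(U,e)^!\simeq E_{\ell,1}(y,u),\tag{4.1}$$
compatibly with weights. Here $u$ has degree $-1$ and weight $1$, while $y$ has degree $-2$ and weight $\ell$.

**Step 2: cochains on $BG$.** Let $\langle s\rangle$ act on cochains by conjugation. Taking invariants is exact, and $s$ acts trivially on $H^*(BG)$. Together with (C), this shows that inclusion and restriction are quasi-isomorphisms
$$C^*(BG)\longleftarrow C^*(BG)^{\langle s\rangle}\longrightarrow C^*(BP)^{\langle s\rangle}.$$

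The last algebra is the part of $C^*(BP)$ in weights divisible by $q$. By (4.1), it is quasi-isomorphic to the same part of $E_{\ell,1}(y,u)$. Since $\ell\equiv1\pmod q$, that part is $k[x]\oplus k[x]t$, where
$$x=y^q,\qquad t=y^{q-1}u.$$
Its operations are strictly unital and $k[x]$-multilinear. We have $\mu_r(t,\dots,t)=0$ for $r\ne\ell$, and
$$\mu_\ell(t,\dots,t)=y^{(q-1)\ell+1}=x^h.$$
Hence
$$C^*(BG)\simeq E_{\ell,h}(x,t),\qquad |x|=-2q,\quad |t|=-2q+1.\tag{4.2}$$

**Step 3: chains on the loop space.** By (4.2), $H^1(BG)=0$, so $G$ has no nontrivial $p$-quotient. By (D), the space $BG^\wedge_p$ is simply connected and $C^*(BG_p^\wedge)\simeq E_{\ell,h}(x,t)$.

The bar construction of $E_{\ell,h}(x,t)$ is finite-dimensional in each degree, so weights do not affect its dual. Now (B), (A) and the Lemma give
$$C_*(\Omega BG_p^\wedge)\simeq E_{\ell,h}(x,t)^!\simeq E_{h,\ell}(\tau,\xi),\qquad|\tau|=2q-2,\quad|\xi|=2q-1.$$
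This proves (2) and (3).

**Step 4: the normalization $\beta_nt=x$.** This is all that remains of (1).

Consider the first application of the Lemma, in (4.1). For $i<\ell$, the element $\xi_i$ comes from the cochain on $P$ that sends an element of $J$ to minus its coefficient of $U^i$. The class $u$ is represented by $\xi_1$, so $u(g)=\xi_1[g-1]=1$. Thus $u$ is the preferred generator of $\operatorname{Hom}(P,k)$. The class $y$ is represented by $\tau_0$. By the coefficient of $z^\ell$ in (3.1), it is also represented by $-\sum_{0<i<\ell}\xi_i\xi_{\ell-i}$.

Put $N=\sum_{i=0}^{\ell-1}g^i=(1-g)^{\ell-1}=U^{\ell-1}$. On the bar cycle $[g-1|N]$, the class $y$ takes the value
$$-\xi_1[g-1]\;\xi_{\ell-1}[U^{\ell-1}]=1.$$
Lift $u$ to the integral cochain $g^i\mapsto i$, for $0\le i<\ell$, and divide its coboundary by $\ell$. This represents $\beta_nu$ by the cocycle $(g^i,g^j)\mapsto\lfloor(i+j)/\ell\rfloor$, which also takes the value $1$ on $[g-1|N]$. Since $H^2(BP)$ is one-dimensional, $y=\beta_nu$.

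Finally, $\beta_n$ is a derivation that kills $y$, and it commutes with the injective restriction from $G$ to $P$. Therefore $\beta_nt=\beta_n(y^{q-1}u)=y^q=x$. This completes the proof. ∎

**Remark.** In [BG1] the structures are said to be *determined by* the single value $m_a(t,\dots,t)$. In our models this holds by unitality and multilinearity. It also holds as a uniqueness statement: for $a\ge3$, any weight-preserving $A_\infty$ structure on the algebra $k[x]\otimes\Lambda(t)$ with $m_1=0$ and $\mu_a(t,\dots,t)=x^b$ equals $E_{a,b}$. The proof above does not use this, but here is a short form of the degree count of [BG1].

The relation $a|t|+a-2=b|x|$ forces $a$ and $b$ to be coprime. So, by weights, a nonzero value of $\mu_r$ on monomials trades $ma$ factors $t$ for $mb$ factors $x$, for some integer $m$ with $ma\le r$. Degrees give $r-2=m(a-2)$. For $r>2$ this forces $m=1$ and $r=a$, with all inputs odd. Now apply $\mu\partial=0$ to $a$ odd monomials with one $x$ inserted. If $x$ lies between two inputs, the identity moves a factor $x$ from one to the other. If $x$ comes first, it moves that factor outside $\mu_a$. Hence $\mu_a$ is $k[x]$-multilinear, as required.
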